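# Real Kolmogorov complexity and the undecidability of unirationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler and Koolen proved that a real tuple of transcendence degree $d\ge1$ has Kolmogorov complexity $d$ or $d+1$. We give the exact value. We then prove that, if the universal machine has a transcendental constant, choosing between the two values is as hard as the halting problem. This holds for explicit tuples of fixed length whose algebraic relations are all known. The proof shows that unirationality is undecidable over every finitely generated field of characteristic zero that is not a number field. It also gives a negative answer to a question of Wittenberg on rationally connected varieties over $p$-adic function fields.

## 1. Known results and new results

Machines are Blum–Shub–Smale (BSS) machines over $\mathbb R$ unless stated otherwise. For a universal machine $\mathbb U$ and a nonempty real tuple $x$, let $C_{\mathbb U}(x)$ be the least length of a real program that outputs $x$.

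Fix a real tuple $z$ and put $K=\mathbb Q(z)$. Ziegler and Koolen [ZK] use a universal machine with constants $z$ whose programs store all discrete information in their first cell. We write $C_z$ for its complexity (their $\mathbb K^{\rm o}_z$) and put $d_z(x)=\operatorname{trdeg}_K K(x)$.

### Known results

Montaña and Pardo [MP] proved $C_{\mathbb U}(x)=\operatorname{trdeg}_{\mathbb Q}\mathbb Q(x)+O(1)$. The main theorem of [ZK] sharpens this to
$$\max\{1,d_z(x)\}\le C_z(x)\le d_z(x)+1. \tag{1}$$
The lower bound is attained when $K(x)/K$ is purely transcendental. Ziegler and Koolen noticed that the remaining gap is related to unirationality, and left it open. I know of no later improvement of (1).

They also asked:

- Can $C_z$ be approximated from above?
- Is $C_z$ equivalent to an algebraic independence oracle, and is it incomplete?
- Is $C_{\mathbb U}$ incomputable for every $\mathbb U$?
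- What happens over $\mathbb C$?

The existence of rational points on *arbitrary* varieties is undecidable over function fields over number fields and over $p$-adic fields [De, KR, MB, Ei, BDD]. Undecidability over $\mathbb Q$ was announced by OpenAI in 2026; see [Su]. These results do not apply to the restricted class of rationally connected varieties. Wittenberg [Wi, Question 4.2(2)] asked whether the existence of a rational point is decidable for smooth projective rationally connected varieties over the function field of a $p$-adic curve. I know of no earlier answer, and of no earlier undecidability theorem for unirationality over these fields.

### New results

The first theorem is elementary and gives the exact value in (1).

**Theorem 1.** *If $K(x)$ lies in a subfield of $\mathbb R$ that is purely transcendental over $K$, then $C_z(x)=\max\{1,d_z(x)\}$. Otherwise $C_z(x)=d_z(x)+1$.*

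The main theorem shows that no effective criterion can replace this one. Throughout, $H$ is an arbitrary computably enumerable set of positive integers.

**Theorem 2.** *Suppose that $z$ has a transcendental entry $t$. There are integers $d,M\ge1$ and polynomials $Q_1,\dots,Q_M$ over $\mathbb Q$ in $d+2$ variables, positive on $\mathbb R^2\times[0,1]^d$, with the following property. Let $\xi\in[0,1]^d$ be algebraically independent over $K$, and put*
$$x_n=\Big(\xi,\ \sqrt{Q_1(t,t^n,\xi)},\ \dots,\ \sqrt{Q_M(t,t^n,\xi)}\Big).$$
*Then $d_z(x_n)=d$ for all $n\ge1$, and*
$$C_z(x_n)=\begin{cases}d&\text{if } n\in H,\\ d+1&\text{if } n\notin H.\end{cases}$$

A variety is *$K$-unirational* if it is dominated by an affine space over $K$.

**Theorem 3.** *Let $K$ be a finitely generated extension of $\mathbb Q(t)$, or a finite extension of $\mathbb Q_p(t)$ for any prime $p$. There is a computable sequence of smooth projective geometrically rational varieties $\mathcal X_n$, of fixed dimension and defined over a fixed finitely generated subfield of $K$, such that:*

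- *if $n\in H$, then $\mathcal X_n$ is $K$-unirational;*
- *if $n\notin H$, then $\mathcal X_n(K)=\emptyset$.*

Thus both unirationality and the existence of a rational point are undecidable for these varieties. In particular, Wittenberg's question has a negative answer.

The last theorem addresses the questions of [ZK]. Parts (b) and (d) rest on the main construction.

**Theorem 4.**

*(a) For every universal machine $\mathbb U$, the relation $C_{\mathbb U}(x)\le m$ is semi-decidable. Every partial computable $\mathbb N$-valued lower bound for $C_{\mathbb U}$ is bounded, so $C_{\mathbb U}$ is not computable.*

*(b) Let $z$ consist of Turing-computable reals, not all algebraic. No machine with Turing-computable constants computes $C_z$ from the oracle $d_z$.*

*(c) No machine whose constants lie in a purely transcendental extension of $K$ inside $\mathbb R$ decides the real halting problem from the oracle $C_z$.*

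*(d) Let $z$ be a complex tuple with a transcendental entry. Let $C^{\mathbb C}_z(x)$ be the least number of constants, besides $z$, that a machine over $\mathbb C$ needs to output $x$. Then $C_z^{\mathbb C}$ is BSS-equivalent to the complex halting problem, whereas $d_z$ is strictly weaker.*

**What remains open.** Theorem 2 does not cover algebraic $z$, including the empty tuple. The analogue of Theorem 3 over a number field would contradict Colliot-Thélène's conjecture on the Brauer–Manin obstruction, by an observation of Poonen (see [Wi, §4]). I do not know whether the restrictions on constants in Theorem 4(b) and (c) can be removed.

**Method.** Section 3 replaces any system $\Phi=0$ by a geometrically rational variety. An exact solution of $\Phi=0$ makes this variety unirational, and a point on the variety gives a solution modulo a valuation. Section 4 constructs systems for which these two kinds of solvability coincide and are undecidable.

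## 2. The exact value

For a field $K\subset\mathbb R$, let $\mu_K(x)$ be the least $m$ such that $K(x)\subset K(u_1,\dots,u_m)$ for some reals $u_i$. For $K=\mathbb Q(z)$ we have
$$C_z(x)=\max\{1,\mu_K(x)\}.$$
Indeed, a program $u$ produces only elements of $K(u)$. Conversely, a machine that evaluates rational functions of $m$ constants has a code of length $\max\{1,m\}$.

Let $d=\operatorname{trdeg}_K K(x)$. The primitive element theorem gives $d\le\mu_K(x)\le d+1$. Theorem 1 therefore follows from the next lemma, a real version of a classical fact about unirational fields.

**Lemma 5.** *We have $\mu_K(x)=d$ if and only if $K(x)$ lies in a purely transcendental extension of $K$ inside $\mathbb R$.*

*Proof.* If $K(x)\subset K(u_1,\dots,u_d)$, then the $u_i$ are algebraically independent over $K$.

Conversely, let $x=\phi(u)$, where $u\in\mathbb R^m$ is algebraically independent over $K$ and $\phi$ has entries in $K(U_1,\dots,U_m)$. Reorder so that $x_1,\dots,x_d$ is a transcendence basis. By the Jacobian criterion, after reordering the $U_i$, the functions
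$$\phi_1,\dots,\phi_d,\ U_{d+1},\dots,U_m$$
are local coordinates at $u$.

Each $\phi_j$ is algebraic over $K(\phi_1,\dots,\phi_d)$. Hence, in these coordinates, it is locally independent of the last $m-d$. Move those coordinates to nearby rational values and keep the first $d$ fixed. This gives a point $u'$ with $\phi(u')=x$, so $K(x)\subset K(u'_1,\dots,u'_d)$. ∎

The real embedding matters. The cubic surface $b^2+c^2=(4a-7)(a^2-2)$ has the smooth point $(2,1,1)$, so it is $\mathbb Q$-unirational [Ko]. Some of its generic real points therefore have $\mu_{\mathbb Q}=2$. It has no rational point with $a^2<2$ [SD]. Its generic real points with $a^2<2$ thus have $\mu_{\mathbb Q}=3$, since otherwise we could move the two parameters to nearby rationals. So tuples with identical algebraic relations can have different complexities, and the construction below must control real points.

## 3. From solvable equations to unirational varieties

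Fix a countable field $F\subset\mathbb R$ and positive elements $e,\pi\in F$. For a field $L$ with $F\subset L\subset\mathbb R$, call $s\in L$ **good in $L$** if
$$1+\pi s^2=w^2+ey^2\quad\text{for some }w,y\in L.$$
The element $0$ is good, and good elements remain good in larger fields. The values of $w^2+ey^2$ are norms from $L(\sqrt{-e})$, so they are closed under multiplication.

The next lemma is an explicit real variant of the classical unirationality constructions for intersections of two quadrics; compare [CSS].

**Lemma 6.** *Let $s,s'$ be good in $L$, let $\lambda\in L$, and let $\tau\in\mathbb R$ be transcendental over $L$. There is $u\in\mathbb R$ such that $\tau\in L(u)$ and both $s+\tau$ and $s'+\lambda\tau$ are good in $L(u)$.*

Such a $u$ is necessarily transcendental over $L$ and algebraic over $L(\tau)$.

*Proof.* If $\lambda=0$, the second requirement is automatic, and we replace $(s',\lambda)$ by $(s,1)$. So assume $\lambda\ne0$. Completing squares gives
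$$\frac{1+\pi(s+\tau)^2}{1+\pi s^2}=(1+a\tau)^2+\Delta\tau^2,\qquad
\frac{1+\pi(s'+\lambda\tau)^2}{1+\pi s'^2}=(1+a'\tau)^2+\Delta'\tau^2,$$
where $a,a'\in L$ and
$$\Delta=\frac{\pi}{(1+\pi s^2)^2}>0,\qquad \Delta'=\frac{\pi\lambda^2}{(1+\pi s'^2)^2}>0.$$
Put $\rho=1/\tau$. It suffices to find $u$ such that $\rho\in L(u)$ and both $(\rho+a)^2+\Delta$ and $(\rho+a')^2+\Delta'$ are norms over $L(u)$.

For a rational number $\theta>0$, define
$$y_\pm(X)=\frac12\left(\frac{\Delta-\Delta'-2(a-a')X}{e\theta}\pm\theta\right)\in L[X].$$
Then
$$e\,y_+(X)^2-e\,y_-(X)^2=\Delta-\Delta'-2(a-a')X. \tag{2}$$
As $\theta\to\sqrt{|\Delta-\Delta'|/e}$, the value $e\,y_+(0)^2$ tends to $\max\{0,\Delta-\Delta'\}<\Delta$. Fix $\theta$ with $e\,y_+(0)^2<\Delta$. By the intermediate value theorem, there is a real $u\ne0$ with
$$e\,y_+(u)^2+u(u+2\rho+2a)=\Delta. \tag{3}$$
Equation (3) shows that $\rho\in L(u)$. Equations (2) and (3) give
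$$(\rho+a)^2+\Delta=(\rho+a+u)^2+e\,y_+(u)^2,$$
$$(\rho+a')^2+\Delta'=(\rho+a'+u)^2+e\,y_-(u)^2.\qquad ∎$$

### The variety $V(\Phi)$

Let $\Phi_1,\dots,\Phi_r\in F[X_1,\dots,X_m]$ have degree at most $\delta$, where $r,m,\delta\ge1$. Put
$$J=\{(j,\alpha):1\le j\le r,\ \alpha\in\mathbb Z_{\ge0}^m,\ 1\le|\alpha|\le\delta\}.$$
Introduce variables $S_{j,\alpha,\nu}$ for $(j,\alpha)\in J$ and $1\le\nu\le|J|\,|\alpha|$. Define
$$R_j(X,S)=\frac{\Phi_j(X)}{\pi}-\sum_{1\le|\alpha|\le\delta}\ \prod_{\nu=1}^{|J||\alpha|}S_{j,\alpha,\nu}. \tag{4}$$
Each $S$-variable occurs in exactly one $R_j$, and it occurs there with degree one.

Let $P_1,\dots,P_M$ list all the $S$-variables and all the $R_j$. Let $V(\Phi)$ be the affine variety with coordinates $(X,S,Y,W)$ defined by
$$W_h^2+eY_h^2=1+\pi P_h(X,S)^2\ne0\qquad(1\le h\le M). \tag{5}$$
Over $F(\sqrt{-e})$, the functions $W_h+\sqrt{-e}\,Y_h$ identify it with the product of $\mathbb G_m^M$ and a nonempty open subset of $(X,S)$-space. It is therefore smooth, geometrically integral and geometrically rational. Its dimension $d$ is the number of variables in $(X,S,Y)$.

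**Proposition 7.** *Suppose that $\Phi(a)=0$ for some $a\in F^m$. Let $(x,s,y,w)$ be a real point of $V(\Phi)$ with $(x,s,y)$ algebraically independent over $F$. Then $\mu_F(x,s,y,w)=d$. In particular, $V(\Phi)$ is $F$-unirational.*

*Proof.* We build a tower of simple transcendental extensions of $F$ inside $\mathbb R$ whose top field contains the point. Lemma 5 then applies. At each stage, $L$ denotes the current field.

*Step 1: adjoin $x$.* Since $\Phi(a)=0$, we can write
$$\Phi_j(X)/\pi=\sum_{1\le|\alpha|\le\delta}c_{j,\alpha}(X-a)^\alpha,\qquad c_{j,\alpha}\in F.$$
Choose factorizations $x_i-a_i=\prod_{\beta\in J}\tau_{i,\beta}$ in $\mathbb R$ such that $(\tau,s,y)$ is algebraically independent over $F$. To do so, choose all but one factor for each $i$, jointly algebraically independent over $F(x,s,y)$, and solve for the remaining factors.

Apply Lemma 6 successively to each $\tau_{i,\beta}$, with both starting values $0$ and with $\lambda=c_\beta$. The resulting field $L$ contains $F(\tau)$ and is algebraic over it. All the elements $\tau_{i,\beta}$ and $c_\beta\tau_{i,\beta}$ are good in $L$.

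Let $\beta=(j,\alpha)$. The monomial $(x-a)^\alpha$ is a product of $|J||\alpha|$ of the $\tau$'s, counted with multiplicity. One of these factors is $\tau_{i,\beta}$ for some $i$. Absorbing $c_\beta$ into that factor writes $c_\beta(x-a)^\alpha$ as a product of $|J||\alpha|$ good elements.

Use these elements as the values of the variables $S_{j,\alpha,\nu}$. This gives a vector $s^*$ over $L$ with $R_j(x,s^*)=0$ for all $j$. Hence every $P_h(x,s^*)$ is good.

*Step 2: move $s^*$ to $s$.* We change one coordinate at a time and maintain two properties:

- every $P_h(x,s^*)$ is good in $L$;
- $L$ is algebraic over the field generated by $F(\tau)$ and the coordinates of $s$ already installed.

By the second property, the next required increment $\sigma$ is transcendental over $L$. Adding $\sigma$ to this coordinate changes one $R_j$ by $\lambda\sigma$, for some $\lambda\in L$. No other $P_h$ changes. Lemma 6 gives an extension $L(u)$ in which both properties hold again.

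*Step 3: adjoin $y$ and $w$.* Treat $h=1,\dots,M$ in turn. There are $w_0,y_0\in L$ with $w_0^2+ey_0^2=w_h^2+ey_h^2$, and $y_h$ is transcendental over $L$. Put $u=(w_h-w_0)/(y_h-y_0)$. Then
$$u\big(2w_0+u(y_h-y_0)\big)+e(y_h+y_0)=0.$$
The coefficient of $y_h$ is $u^2+e\neq0$, so $L(y_h,w_h)=L(u)$. This is a simple transcendental extension of $L$, algebraic over $L(y_h)$, so the process can continue.

This completes the tower. Finally, real points as in the statement exist: take the $y_h$ small. They are generic points of $V(\Phi)$, so $V(\Phi)$ is unirational. ∎

## 4. The arithmetic construction

Fix a number field $k\subset\mathbb R$, and call this real place $\infty$. Let $\mathfrak p$ be a prime of $k$, with local ring $\mathfrak o$ and residue field $\mathbb F$ of characteristic $p$. Put $F=k(t)$.

Let $\Omega\supset F$ be a field complete for a valuation $v:\Omega^\times\to\mathbb Z$. Assume:

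- **(V1)** On $F$, $v$ is the normalized Gauss valuation: $v(\sum a_it^i)=\min_i\operatorname{ord}_{\mathfrak p}(a_i)$.
- **(V2)** The residue field $\kappa$ of $\Omega$ is finite and separable over $\mathbb F(t)$, and $\mathbb F$ is algebraically closed in $\kappa$.

A bar denotes reduction.

### 4.1 Equations over the residue field

We use the following known results.

1. The set $\{(a,a^{p^i}):a\in\kappa,\ i\ge0\}$ is Diophantine over $\kappa$. This is due to Pheidas, Videla, Shlapentokh and Eisenträger; a general proof is in [ES].
2. The valuation ring of each place of the global field $\kappa$ is Diophantine over $\kappa$ [Sh, Chapter 4].
3. Write $a\mid_p b$ if $b=p^ia$ for some $i\ge0$. Multiplication is positive-existentially definable in $(\mathbb Z_{>0};1,+,\mid_p)$ [Ph]. By the Davis–Putnam–Robinson–Matiyasevich theorem, so is every computably enumerable set.

**Lemma 8.** *There is a finite system $f(U,Z)$ with coefficients in $\mathfrak o[t]$ such that:*

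- *if $n\in H$, then $\bar f(t^n,Z)=0$ has a solution over $\mathbb F(t)$;*
- *if $n\notin H$, then it has no solution over $\kappa$.*

*Proof.* We first follow the standard reduction [ES, §2]. Choose a place of $\kappa$ where $t$ has order $e_0>0$. Represent a positive integer $i$ by the elements of order $i$ at this place. By (1) and (2) of the list, the set of representatives is Diophantine, as are the relations that represent equality, addition and $\mid_p$.

Apply (3) of the list to the set $e_0H$. We obtain a system $f^0(U,Z^0)$ over $\kappa$ such that $f^0(t^n,Z^0)=0$ is solvable over $\kappa$ exactly when $n\in H$.

Choose a basis $(\omega_i)$ of $\kappa/\mathbb F(t)$. Substitute $Z^0_j=\sum_i\omega_iZ_{ji}$, expand the equations in this basis, and clear denominators. Call the resulting system over $\mathbb F[t]$ $\bar f$. At $U=t^n$, a solution of $f^0$ over $\kappa$ gives a solution of $\bar f$ over $\mathbb F(t)$. Conversely, any solution of $\bar f$ over $\kappa$ gives a solution of $f^0$ over $\kappa$. Lift the coefficients to $\mathfrak o[t]$. ∎

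### 4.2 Certificates of integrality

The use of anisotropic forms to detect integrality goes back to Julia Robinson; for function fields, see [De, KR].

Choose $c\in\mathfrak o$ such that $Y^2+Y+\bar c$ is irreducible over $\mathbb F$. After adding a multiple of $p$, we may assume $c>1/4$. Then
$$N(y_1,y_2)=y_1^2+y_1y_2+cy_2^2$$
is the norm form of a quadratic extension $E/k$ in which $\mathfrak p$ is inert and $\infty$ becomes complex. Over $k$, it is equivalent to $W^2+eY^2$ for some $e\in k$ with $0<e<1$.

Let $D$ be the quaternion algebra over $k$ ramified exactly at $\mathfrak p$ and $\infty$. The field $E$ splits $D$, so the norm form of $D$ can be written
$$q(y)=N(y_1,y_2)+\pi N(y_3,y_4),\qquad\pi\in k^\times.$$
Anisotropy at $\infty$ gives $\pi>0$. Anisotropy at $\mathfrak p$ shows that $v(\pi)$ is odd. After scaling by a square, we may assume $v(\pi)=1$.

Over any extension of $k$, the nonzero values of $q$ form a group. The Hasse–Minkowski theorem gives two further facts:

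- $q$ represents every element of $k$ that is positive at $\infty$.
- $q$ is isotropic over every finite extension of $k$ in which all places above $\mathfrak p$ and $\infty$ have even local degree.

By (V2) and the Weil bound, $\kappa$ has infinitely many places of odd degree over $\mathbb F$. Almost all are unramified over $\mathbb F(t)$. So we can choose distinct monic irreducible polynomials $\gamma_1,\dots,\gamma_4\in\mathbb F[t]$, each a uniformizer at some place of $\kappa$ of odd degree. Their degrees are odd.

Choose monic $g_1,g_2\in\mathfrak o[t]$ with
$$\bar g_1=\gamma_1\gamma_2,\qquad \bar g_2=\gamma_3\gamma_4.$$
They have even degree. After adding large multiples of $p$ to their constant terms, they are positive on $\mathbb R$. In the next two lemmas, $g$ is either $g_1$ or $g_2$.

**Lemma 9.** *For elements of $\Omega$:*

*(a) If $w^2+ey^2=1+\pi s^2$, then $v(s)\ge0$.*

*(b) If $v\big(q(y)-1-\pi gb^2\big)\ge0$, then $v(b)\ge0$.*

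*Proof.* The form $\bar N$ remains anisotropic over extensions of $\mathbb F$ of odd degree. So it is anisotropic over $\kappa$, and its nonzero values have even order at every place of odd degree. Since $\bar g$ has order one at such a place, the ternary form $\bar N(y_3,y_4)-\bar gb^2$ is also anisotropic over $\kappa$. Therefore
$$v\big(N(y_1,y_2)\big)=2\min\{v(y_1),v(y_2)\},$$
$$v\big(N(y_3,y_4)-gb^2\big)=2\min\{v(y_3),v(y_4),v(b)\}.$$

(a) If $v(s)<0$, then $1+\pi s^2$ has odd valuation, so it is not a value of $N$.

(b) The sum $N(y_1,y_2)+\pi\big(N(y_3,y_4)-gb^2\big)$ is integral. Its two summands, when nonzero, have valuations of different parity, so both are integral. Hence $1+2v(b)\ge0$, and $v(b)\ge0$. ∎

**Lemma 10.** *Let $A,B\in\mathfrak o[t]$ with $\bar B$ coprime to $\bar g$. Then $q$ represents $1+\pi g\,(A/B)^2$ over $F$.*

*Proof.* We first recall an argument of Pfister and Pourchet; see [Po].

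*Claim. If $\rho\in k[t]$ is monic and irreducible, and $q$ is isotropic over $k[t]/(\rho)$, then $q$ represents $\rho$ over $F$.*

Use induction on $\deg\rho$. Choose $y\in k[t]^4$, with coprime entries of degree less than $\deg\rho$, such that $q(y)=\rho h$ with $h\in k[t]$. Since $q$ is anisotropic over $k$, we have $h\ne0$, and the leading coefficient of $h$ is a value of $q$. Also $\deg h<\deg\rho$. The vector $y$ is nonzero and isotropic modulo every monic irreducible factor of $h$. By induction, these factors are values of $q$. Hence so is $\rho=q(y)/h$. This proves the claim.

The lemma is clear if $A=0$. Otherwise, cancel common factors in $\mathfrak o[t]$, so that $A$ and $B$ have no common root. Then
$$G=B^2+\pi gA^2$$
is positive on $\mathbb R$.

Suppose that $G$ has a root $\theta$ in an extension of $k_{\mathfrak p}$ of odd degree. Let $v'$ be the normalized valuation of that extension, so that $v'(\pi)$ is odd. We have
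$$B(\theta)^2=-\pi g(\theta)A(\theta)^2.$$
There are two cases.

- Suppose $v'(\theta)\ge0$ and $v'(g(\theta))>0$. Then $B(\theta)$ is a unit by coprimality, but the right side is not.
- Otherwise $g(\theta)$ is nonzero and has even valuation, because $g$ is monic of even degree. Then $A(\theta)$ and $B(\theta)$ are both nonzero, and the two sides have valuations of different parity.

Both cases are impossible.

Hence, for every irreducible factor $\rho$ of $G$ over $k$, all places of $k[t]/(\rho)$ above $\mathfrak p$ and $\infty$ have even local degree. By the claim, $q$ represents every monic irreducible factor of $G$. It also represents the leading coefficient of $G$, which is positive. So it represents $G/B^2$. ∎

### 4.3 The varieties $V_n$

Write the system of Lemma 8 as $f_1,\dots,f_l$, in the variables $U,Z_1,\dots,Z_{l'}$. For $1\le j\le l'+l$ and $i=1,2$, introduce a variable $b_{ji}$ and a quadruple of variables $y_{ji}$. Put $Z_j=b_{j1}b_{j2}$.

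Let $\Phi^U$ be the system in the unknowns $X=(b,y)$ that consists of the polynomials
$$q(y_{ji})-1-\pi g_ib_{ji}^2\qquad(1\le j\le l'+l,\ i=1,2), \tag{6}$$
$$f_j(U,Z_1,\dots,Z_{l'})-\pi Z_{l'+j}\qquad(1\le j\le l). \tag{7}$$
Fix a bound $\delta$ for their degrees in $X$. With the elements $e,\pi$ of §4.2, define
$$V_n=V(\Phi^{t^n}).$$
The dimension $d$ of $V_n$ does not depend on $n$. The polynomials in (5) have the form $P_h(t,t^n,X,S)$, for fixed polynomials $P_h$ over $k$.

**Proposition 11.**

*(a) If $n\notin H$, then $V_n(\Omega)=\emptyset$.*

*(b) If $n\in H$, then $\Phi^{t^n}$ has a zero over $F$. Hence Proposition 7 applies to $V_n$ for every embedding $F\subset\mathbb R$ extending that of $k$.*

*Proof.* (a) Suppose that $V_n$ has an $\Omega$-point. By Lemma 9(a), every $P_h$ is integral at this point. By (4), every polynomial in (6) and (7) has positive valuation there. By Lemma 9(b), all $b_{ji}$ are integral, and hence so are all $Z_j$. Reducing (7) gives a solution of $\bar f(t^n,Z)=0$ over $\kappa$. Thus $n\in H$.

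(b) Consider the ring
$$\Lambda=\left\{\frac{A}{B_1B_2}:\ A,B_1,B_2\in\mathfrak o[t],\ \gcd(\bar B_i,\bar g_i)=1\text{ for }i=1,2\right\}.$$
Every irreducible polynomial over $\mathbb F$ is coprime to $\bar g_1$ or to $\bar g_2$. So reduction $\Lambda\to\mathbb F(t)$ is surjective. Its kernel is $\pi\Lambda$.

Lift a solution from Lemma 8 to $Z_1,\dots,Z_{l'}\in\Lambda$. The values $f_j(t^n,Z)$ lie in $\pi\Lambda$, so (7) vanishes for suitable $Z_{l'+j}\in\Lambda$. Write each $Z_j$ as $A/(B_1B_2)$, and put $b_{j1}=A/B_1$ and $b_{j2}=1/B_2$. Lemma 10 supplies $y_{ji}\in F^4$ for which (6) vanishes. ∎

## 5. Proofs of Theorems 2 and 3

We use a standard consequence of the implicit function theorem over the complete field $\Omega$:

> $(*)$ If a smooth integral variety over a subfield of $\Omega$ has an $\Omega$-point, then so does each of its dense open subsets.

**Lemma 12.** *Let $K$ be finitely generated over $F=\mathbb Q(t)$. There are a prime $p$ and a field $\Omega$ satisfying (V1) and (V2) with $k=\mathbb Q$, such that every $F$-variety with a $K$-point has an $\Omega$-point.*

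*Proof.* Write $K=F(\mathcal Y)$ with $\mathcal Y$ smooth and integral. Let $F'$ be the residue field of a closed point of $\mathcal Y$, and let $k'$ be the algebraic closure of $\mathbb Q$ in $F'$. Then $F'=k'(t)[X]/(h)$ for some absolutely irreducible $h\in k'[t,X]$ that is monic in $X$.

By the Noether–Ostrowski theorem, $h$ remains absolutely irreducible modulo almost every prime of $k'$. Choose such a prime above a rational prime $p>\deg h$ that splits completely in $k'$. Its Gauss valuation extends to $F'$ with ramification index one and residue field $\mathbb F_p(t)[X]/(\bar h)$. The completion $\Omega$ satisfies (V1) and (V2), and $\mathcal Y(\Omega)\neq\emptyset$.

A $K$-point of an $F$-variety is a morphism from a dense open subset of $\mathcal Y$ to that variety. Now apply $(*)$. ∎

**Proof of Theorem 2.** Apply Lemma 12 to $K=\mathbb Q(z)$ and construct the varieties $V_n$. Put
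$$Q_h=1+\pi P_h(T,U,X,S)^2-eY_h^2.$$
This polynomial has rational coefficients. It is at least $1-e>0$ whenever $Y_h\in[0,1]$. The tuple $x_n$ is a real point of $V_n$, and clearly $d_z(x_n)=d$.

If $n\in H$, then Propositions 7 and 11 give
$$d\le\mu_K(x_n)\le\mu_F(x_n)=d.$$

Conversely, suppose $\mu_K(x_n)=d$. Then $V_n$ has a point over a purely transcendental extension of $K$. Specializing the variables gives a $K$-point. Lemma 12 then gives an $\Omega$-point, so $n\in H$ by Proposition 11. Thus $C_z(x_n)=d+1$ for $n\notin H$. ∎

**Proof of Theorem 3.** First let $K$ be finitely generated over $\mathbb Q(t)$. Take $\Omega$ from Lemma 12. Compute a smooth projective compactification $\mathcal X_n$ of $V_n$ by algorithmic resolution of singularities [BM]. It is unirational if $n\in H$. If it has a $K$-point, then it has an $\Omega$-point. By $(*)$, so does $V_n$, and hence $n\in H$.

Now let $K$ be the function field of a smooth projective $p$-adic curve. Choose a finite extension $k'$ of its constant field over which the curve has a rational point, and put $K'=Kk'$.

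Take a regular proper model of the curve over the integers of $k'$. The rational point extends to a section, which meets the special fibre at a smooth point [Li, Chapter 9]. The component through that point has multiplicity one and is geometrically integral. Let $\Omega$ be the completion of $K'$ along this component. Choose a new $t\in K'$ that lifts a separating variable of the function field of the component.

By Krasner's lemma and weak approximation, $k'=k_{\mathfrak p}$ for a number field $k$ with a real embedding. Then (V1) and (V2) hold, and we obtain varieties $V_n$ over $k(t)\subset K'$.

Let $V_n'$ be the Weil restriction of $(V_n)_{K'}$ to $K$. It is smooth and geometrically rational, of dimension $[K':K]\,d$. Using a fixed basis of $K'/K$, we can compute its equations over a fixed finitely generated subfield of $K$. Compute a smooth projective compactification $\mathcal X_n$ over that subfield.

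Weil restriction preserves unirationality, so $\mathcal X_n$ is $K$-unirational for $n\in H$. If $\mathcal X_n(K)\ne\emptyset$, then $(*)$ shows that
$$V_n'(\Omega)=V_n(K'\otimes_K\Omega)$$
is nonempty. The multiplication map $K'\otimes_K\Omega\to\Omega$ gives an $\Omega$-point of $V_n$. Hence $n\in H$. ∎

## 6. Proof of Theorem 4

In this section, $H$ is the discrete halting set.

**(a)** Fix $m$, a time bound, and the length of $x$. The statement "some program of length at most $m$ outputs $x$ within this time" is a first-order formula over $\mathbb R$ that can be written down effectively. A machine holding the constants of $\mathbb U$ decides it by quantifier elimination. Trying all time bounds semi-decides $C_{\mathbb U}(x)\le m$.

Now let a machine with constants $c_1,\dots,c_j$ compute a partial lower bound $g$ for $C_{\mathbb U}$, and suppose $g(x)=m$. The inputs that follow the same path as $x$ and yield $m$ form a nonempty semialgebraic set over $\mathbb Q(c)$. By Tarski's transfer principle, this set contains a point $x'$ algebraic over $\mathbb Q(c)$. By [MP],
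$$m\le C_{\mathbb U}(x')\le j+O(1).$$
So $g$ is bounded, whereas $C_{\mathbb U}$ is not.

**(b)** Suppose that such a machine exists, with constants $c$. By the Lindemann–Weierstrass theorem, the computable reals have infinite transcendence degree. So we can choose a computable $\xi$ in Theorem 2.

Let $L$ be the real closure of $\mathbb Q(z,c,\xi)$ in $\mathbb R$. It is the real closure of a field generated by finitely many algebraically independent computable reals. Hence it is a computable ordered field, and $n\mapsto x_n$ is computable in it. The Jacobian criterion computes transcendence degrees of tuples in $L$, and therefore computes $d_z$.

A Turing machine can thus simulate the oracle machine on $x_n$. By Theorem 2, this decides $H$, a contradiction.

**(c)** We combine Theorem 1 with the Cantor set argument of [ZK]. The complement of the Cantor set is semi-decidable without constants. So a machine as in (c) would yield one, with the same constants, that decides the Cantor set.

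Let $L\subset\mathbb R$ be a finitely generated purely transcendental extension of $K$ containing these constants. Run the machine on a point $a$ of the Cantor set that is transcendental over $L$. All queries lie in $L(a)$, so by Theorem 1 their answers are given by $\max\{1,d_z\}$.

Choose $a'$ outside the Cantor set, transcendental over $L$, and close to $a$. The $L$-isomorphism $L(a)\to L(a')$ preserves $d_z$, and hence all oracle answers. If $a'$ is close enough, it also preserves the finitely many signs tested. The machine then accepts $a'$, a contradiction.

**(d)** Put $K=\mathbb Q(z)$. As in Section 2, $C_z^{\mathbb C}(x)$ is the least $m$ such that $K(x)\subset K(u)$ for some $u\in\mathbb C^m$. The relation $C_z^{\mathbb C}(x)\le m$ is semi-decidable: enumerate the rational maps over $K$ in $m$ variables, and test by quantifier elimination whether $x$ lies in the image. So the complex halting problem computes $C_z^{\mathbb C}$. We prove the converse in three steps.

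*The oracle computes $d_z$.* Fix $\alpha\notin K$ algebraic over $K$. No purely transcendental extension of $K$ contains $\alpha$. Hence $C_z^{\mathbb C}(x,\alpha)=d_z(x)+1$.

*The oracle decides $H$.* Construct $V_n$ using Lemma 12. Store $z$, $\sqrt{-e}$, and $d$ numbers $(a,s,\eta)$ algebraically independent over $K$. Given $n$, solve the linear equations
$$w_h+\sqrt{-e}\,y_h=\eta_h,\qquad w_h-\sqrt{-e}\,y_h=\frac{1+\pi P_h(t,t^n,a,s)^2}{\eta_h}.$$
The result is a generic point $x=(a,s,y,w)$ of $V_n$ over $K$.

If $n\in H$, then $K(x)$ has a finite extension that is purely transcendental over $K$. This extension embeds in $\mathbb C$ over $K(x)$, so $C_z^{\mathbb C}(x)=d$. If $n\notin H$, then $V_n(K)=\emptyset$, so $C_z^{\mathbb C}(x)=d+1$.

*Together, $d_z$ and $H$ decide every semi-decidable set.* Let the set be semi-decided by a machine with constants $c$, and let $x$ be an input. Adjoin the entries of $(c,x)$ to $K$ one at a time, using $d_z$ to decide whether each is algebraic over the preceding field. If it is, search for a nonzero polynomial that it satisfies, factor that polynomial, and select the minimal polynomial. Factorization is effective over explicitly presented finitely generated fields of characteristic zero.

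This yields a finite presentation of $K(c,x)$. From it, a Turing machine can simulate the run on $x$. One query to $H$ then decides whether the run halts.

Finally, $d_z$ alone does not decide the semi-decidable set $H\subset\mathbb C$. On integer inputs, a machine over $\mathbb C$ stays in one finitely generated field. Arithmetic, equality and $d_z$ are all Turing-computable in that field. ∎
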